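\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ncal}{\mathcal{N}}

\begin{document}
\title{Isospectrality and holonomy of flat metrics with conical angles $4\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The spectrum of the Friedrichs Laplacian on a flat surface with conical angles $4\pi$ determines the rank of the holonomy group, and the group itself when it is finite. In particular, one can hear which of these surfaces are translation surfaces. The main step is to show, by reduction modulo $p$, that orbits with trivial and with non-trivial holonomy never cancel each other in the trace formula.

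\section{Introduction}

Take a compact connected Riemann surface $X$ of genus $g\geq 2$ and a divisor $D=P_1+\dots+P_{2g-2}$ made of distinct points. Troyanov \cite{Tr} proved that $X$ carries a conformal flat metric, unique up to a factor, whose only singularities are cones of angle $4\pi$ at these points. We call $X$, with such a metric, a {\it Troyanov surface}. Parallel transport around a conical point is trivial, so the metric defines a homomorphism
$$\hol:\pi_1(X)\to U(1).$$
Its image $H(X)$ is the {\it holonomy group}. The metric equals $|\omega|^2$ for a multivalued holomorphic differential $\omega$ with divisor $D$ and unitary monodromy. Hence the order of $H(X)$ is the order of $D-K$ in the Jacobian, $K$ being the canonical class. The group is trivial exactly when $D$ is canonical, and then $X$ is a translation surface in the principal stratum.

Hillairet and Kokotov \cite{HK} found that the spectral theory of $X$ depends sharply on this alternative. They compared the Friedrichs Laplacian $\Delta_F$ with a second self-adjoint extension $\Delta_{\hol}$, introduced for translation surfaces in \cite{H2}. The kernel of $\Delta_{\hol}$ has dimension $g$ when the holonomy is trivial and $g-1$ otherwise, and the comparison formula for determinants takes different forms in the two cases. They also showed that the $S$-matrix at zero energy decides which case occurs. These criteria use a second operator, or the behaviour of solutions at the conical points. We prove that the eigenvalues of $\Delta_F$ alone are enough.

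For a character $\chi$ of the discrete group $H(X)$, let $\lambda_j(\chi)$ be the eigenvalues of the Friedrichs Laplacian $\Delta_\chi$ in the flat line bundle with monodromy $\chi\circ\hol$. Averaging with respect to the Haar probability measure gives the density of states of the holonomy cover $\widehat X\to X$,
$$\mu_X=\int\sum_j\delta_{\lambda_j(\chi)}\,d\chi .$$

\begin{theorem}\label{main}
Let $X$ and $X'$ be Troyanov surfaces whose Friedrichs Laplacians have the same spectrum, with multiplicities. Then $\mu_X=\mu_{X'}$, and:
\begin{itemize}
\item[(i)] the groups $H(X)$ and $H(X')$ have the same rank;
\item[(ii)] if one of them is finite, then $H(X)=H(X')$, and the translation surfaces $\widehat X$ and $\widehat X'$ are isospectral;
\item[(iii)] in particular, $X$ is a translation surface if and only if $X'$ is.
\end{itemize}
\end{theorem}

So one can hear the order of $D-K$ in the Jacobian. No genericity or Diophantine condition is imposed on either surface.

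The heat invariants give only the area and the genus, so the holonomy has to be read from periodic orbits. The wave trace singularities of individual diffractive orbits have been computed in \cite{H1,FW,FHH}; see also \cite{BPS}. The difficulty is that many orbits can have the same length and that their contributions have both signs. Complete cancellations do occur on flat surfaces (Remark \ref{octa}). The rigidity theorems of \cite{BL,DELS} recover flat metrics or their holonomy, but they start from marked lengths or from sets of geodesics rather than from eigenvalues. The closest analogue of Theorem \ref{main} known to us is due to Doyle and Rossetti \cite{DR}. They separated the orientation-preserving from the orientation-reversing geodesics in the Selberg trace formula, by a different method.

Sections 2 and 3 establish a trace formula in which each closed chain of saddle connections contributes an explicit integral. We start from the multiple diffraction series of Sommerfeld \cite{So}, \v S\v tov\'\i\v cek \cite{St} and Hannay and Thain \cite{HT}. We need it with remainders, and with all degenerate orbits included in the trace, so we give full proofs. Section 4 contains the main new step, Theorem \ref{sep}: a combination of these integrals over chains with trivial holonomy never equals a non-zero combination over chains with non-trivial holonomy. Analytic continuation in the spectral parameter turns the integrals into constant terms of Laurent series. Over a field with $q$ elements, the Cartier operator multiplies the constant terms of a chain with holonomy $A$ by $1+A+\dots+A^{q-1}$, which is $0$ for $A=1$ and $1$ otherwise. This mechanism is familiar from the Gauss and Dwork congruences \cite{BHS,MV}, but we have not seen it used in spectral geometry. Theorem \ref{main} is proved in Section 5.

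\section{Green function of a Troyanov surface}

\subsection{Twisted Laplacians}

Let $G_\chi(x,y)$ be the kernel of $(\Delta_\chi+m^2)^{-1}$, $m>0$. The metric is a bounded multiple of a smooth one, the form domain of $\Delta_\chi$ is the Sobolev space $H^1$, and $|G_\chi|\leq G_1$ by the diamagnetic inequality. With elliptic regularity this gives, uniformly in $\chi$ and $m\geq1$,
\begin{equation}\label{ell}
\|(\Delta_\chi+m^2)^{-1}\|_{L^{3/2}\to L^\infty}\leq C,\qquad \sum_j(\lambda_j(\chi)+1)^{-2}\leq C.
\end{equation}
We work with the regularized trace
$$T_\chi(m)=\int_X\lim_{x\to y}\Big(G_\chi(x,y)-\frac1{2\pi}K_0(m\,d(x,y))\Big)\,dy,$$
where $K_\nu$ is the modified Bessel function. Differentiation gives
\begin{equation}\label{Tprime}
T_\chi'(m)=\frac{\Area(X)}{2\pi m}-2m\sum_j(\lambda_j(\chi)+m^2)^{-2}.
\end{equation}

\subsection{Paths and their amplitudes}

A {\it segment} is a straight segment in $X$ with no conical point in its interior. It is a {\it saddle connection} if both ends are conical. A {\it path} $\Gamma$ between regular points $y$ and $x$ is a sequence of $k+1\geq1$ segments, of lengths $r_0,\dots,r_k$, in which consecutive segments meet at conical points. These points are the {\it vertices}, and the angles there are arbitrary. We put $|\Gamma|=\sum r_j$.

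At the $j$-th vertex let $\varphi_j\in\R/4\pi\Z$ be the counterclockwise angle from the outgoing segment to the incoming one, and let $\tau_j=\pi-\varphi_j$ be the {\it turning}. The vertex is {\it left-straight} if $\tau_j=0$ and {\it right-straight} if $\tau_j=2\pi$; the path then makes the angle $\pi$ on that side. We normalize $\hol$ so that the holonomy of a closed broken line is the product of the numbers $e^{i\tau}$ over all its corners.

Put
$$s(w)=-\frac1{4\pi\sin(w/2)},\qquad s_\pm(t)=\lim_{\epsilon\downarrow0}s(\pm\epsilon+it).$$
As distributions on $\R$,
\begin{equation}\label{jump}
s_-=s_++\delta,\qquad s_+(t)=-s_-(-t).
\end{equation}
The {\it kernel} of a vertex is $\sigma_j(t)=s(\tau_j+it)$. At a left-straight vertex we take $\sigma_j(t)=s_-(t)$, and at a right-straight one $\sigma_j(t)=s_-(-t)$. In both cases this is the limit from the side where the two angles exceed $\pi$.

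Choose Euclidean charts at $y$ and $x$. Let $\psi$ be the direction in which $\Gamma$ leaves $y$, and $\psi'$ the direction in which it reaches $x$. The {\it amplitude} of $\Gamma$ with insertion $f$ is
\begin{equation}\label{amp}
a_\Gamma[f]=\frac1{4\pi}\int_{\R^{k+1}}f(w,w')\prod_{j=0}^ke^{-mr_j\cosh\theta_j}\prod_{j=1}^k\sigma_j(\theta_j-\theta_{j-1})\,d\theta,
\end{equation}
where $w=\psi+i\theta_0$ and $w'=\psi'+i\theta_k$. We write $a_\Gamma=a_\Gamma[1]$. For $k=0$ this is $K_0(mr_0)/2\pi$.

Let $n(w)=(\cos w,\sin w)$ and $n^\perp(w)=(-\sin w,\cos w)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear scalar product. Then $r_k\cosh\theta_k$ is the product of the last segment with $n(w')$, and $\tau_k+i\theta_k-w'$ does not change when $x$ moves. So, for a fixed contour in $w'$, the integrand depends on $x$ only through $e^{-m\langle x,n(w')\rangle}$. Similarly it depends on $y$ only through $e^{m\langle y,n(w)\rangle}$. In particular $a_\Gamma$ solves $(\Delta+m^2)a_\Gamma=0$ in $x$.

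When the endpoints move, paths appear and disappear. The next lemma says that the total does not notice this.

\begin{lemma}\label{group}
Let $\Gamma$ be a path from $y_0$ to $x_0$, and let $f$ be holomorphic near the contour of integration, with at most exponential growth. For $(x,y)$ near $(x_0,y_0)$,
\begin{equation}\label{frozen}
\sum_{\Gamma'}a_{\Gamma'}[f]=a_\Gamma\big[f\,e^{m\langle y-y_0,n(w)\rangle-m\langle x-x_0,n(w')\rangle}\big],
\end{equation}
where $\Gamma'$ runs over the paths from $y$ to $x$ that are close to $\Gamma$.
\end{lemma}

\begin{proof}
First keep $y=y_0$ and move $x$, say to the left of the last segment. In the right side of (\ref{frozen}), shift the contour of $w'$ to the new direction of that segment. No pole is crossed unless the last vertex is left-straight. If it is, then by (\ref{jump}) we obtain the amplitude of the displaced path plus a residue. The residue is an integral of the same form in which the last vertex is erased and the last two segments are merged. Repeat the argument with this integral, until the last vertex is not left-straight or no vertex remains. The paths obtained pass to the left of the erased vertices, and they are exactly the paths close to $\Gamma$.

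The same argument applies to a motion of $y$. For fixed $x$, it gives (\ref{frozen}) when $y$ is near enough to $y_0$. Applied at each position of $y$, it shows that the left side is real analytic in $y$. So (\ref{frozen}) holds in a fixed neighbourhood.
\end{proof}

\subsection{Expansion of the Green function}

Fix a large $R$. In this subsection and in Section 3 we consider only paths of length at most $R$, the parameter $m$ is large, and $u\lesssim v$ means $|u|\leq Cm^Cv$ with $C$ depending on $X$ and $R$. The number of such paths from $y$ to $x$ and the number of their vertices are bounded uniformly in $x$ and $y$.

Replacing $\theta_j$ by $\theta_j-i\eta_j$ adds $\eta_j-\eta_{j-1}$ to $\tau_j$. Choose these differences of order $1/m$ and directed away from the nearest pole of $s$; at a straight vertex, choose the direction of the prescribed limit. This does not change (\ref{amp}), and on the new contours
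\begin{equation}\label{kb}
\sigma_j(t)\lesssim e^{-|t|/2}.
\end{equation}
If $|\Gamma|$ is bounded below, so is one of the $r_j$, and the corresponding exponential localizes $\theta_j$. Since $\nabla_x$ inserts $-m\,n(w')$, we get
\begin{equation}\label{ab}
a_\Gamma\lesssim e^{-m|\Gamma|},\qquad \nabla_xa_\Gamma\lesssim(1+r_k^{-1/2})e^{-m|\Gamma|}.
\end{equation}

Let $\kappa$ be a smooth function equal to $1$ on $[0,R-1]$ and supported in $[0,R)$. Denote by $\chi(\Gamma)$ the parallel transport along $\Gamma$ in the flat line bundle.

\begin{prop}\label{green}
Uniformly in $x$, $y$ and $\chi$,
$$G_\chi(x,y)-\sum_{\Gamma:\,y\to x}\kappa(|\Gamma|)\chi(\Gamma)a_\Gamma\lesssim e^{-m(R-1)}.$$
\end{prop}

\begin{proof}
Call the sum $\widetilde G$. In Lemma \ref{group} the lengths $|\Gamma'|$ agree to first order at $x_0$. Hence $\widetilde G$ is piecewise smooth and of class $C^1$ in $x$, away from $y$ and the conical points. It has the singularity $K_0(m\,d(x,y))/2\pi$ at $y$, and by (\ref{ab}) it is in $H^1$ near the conical points. Therefore $(\Delta_\chi+m^2)\widetilde G=\delta_y+E$ weakly, where $E$ consists of the terms in which $\kappa$ is differentiated. The gradient of $|\Gamma|$ has norm $1$ and its Laplacian has size $1/r_k$. So (\ref{ab}) gives $\|E\|_{L^{3/2}}\lesssim e^{-m(R-1)}$, and (\ref{ell}) finishes the proof.
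\end{proof}

\section{Trace formula}

\subsection{Closed chains}

A {\it closed chain} $\gamma$ is a cyclic sequence of $k\geq1$ oriented saddle connections, its {\it links}, each starting where the previous one ends. It has link lengths $\ell_j$, turnings $\tau_j$, length $L_\gamma=\sum\ell_j$ and holonomy $A_\gamma=\prod e^{i\tau_j}$. Let $n_\gamma$ be the order of its group of cyclic symmetries. With $t_j=\theta_j-\theta_{j-1}$ and $\theta_0=\theta_k$, put
\begin{equation}\label{F}
F_\gamma(m)=\int_{\R^k}\prod_{j=1}^ke^{-m\ell_j\cosh\theta_j}\prod_{j=1}^k\sigma_j(t_j)\,d\theta .
\end{equation}
The limits prescribed at straight vertices are realized by small shifts of the contours. Since the differences of the shifts must now add up to zero, there is one exception: all vertices may be straight on the same side. Then $\gamma$ runs along the boundary of a flat cylinder, and we call it a {\it boundary chain}.

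Suppose the cylinder is on the left; the other case is the mirror image. Number the vertices once and for all. By (\ref{jump}),
\begin{equation}\label{peel}
\prod_{j=1}^ks_-(t_j)=\sum_{i=1}^{k-1}\Big(\prod_{j<i}\delta(t_j)\Big)s_+(t_i)\prod_{j>i}s_-(t_j)
+\Big(\prod_{j<k}\delta(t_j)\Big)s_-(t_k).
\end{equation}
For a boundary chain we define $F_\gamma$ by (\ref{F}), with the product of kernels replaced by the sum over $i$ in (\ref{peel}). Each term of this sum contains both $s_+$ and $s_-$, so it is realized by a shift of contours.

\begin{prop}\label{trace}
There is a universal constant $c_0$ such that, for every $R$ and uniformly in $\chi$, as $m\to+\infty$,
\begin{align*}
T_\chi(m)={}&\frac{(2g-2)c_0}{m^2}+\sum_{L_Z\leq R}\frac{\Area(Z)}{2\pi}K_0(mL_Z)\\
&-\frac1{2m}\sum_{L_\gamma\leq R}\frac{\chi(A_\gamma)}{n_\gamma}F_\gamma'(m)+O(e^{-mR}).
\end{align*}
Here $Z$ runs over the maximal cylinders of oriented closed regular geodesics, iterates included, and $L_Z$ is the length of these geodesics.
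\end{prop}

\subsection{Proof of Proposition \ref{trace}}

It suffices to prove the formula with an error $\lesssim e^{-m(R-1)}$ and then to increase $R$, since a term of length $L$ is $\lesssim e^{-mL}$. By Proposition \ref{green} we have to integrate over $x\in X$ the sum of $\kappa(|\Gamma|)\chi(\Gamma)a_\Gamma$ over the non-constant loops $\Gamma$ at $x$. Closed regular geodesics have trivial holonomy and give the sum over $Z$. We write the rest as a divergence.

\medskip\noindent{\it Step 1. A vector field.}
For a loop we use the same chart at both ends. Put
$$V(w,w')=-\frac{2\pi}m\,s(w-w')\,n^\perp\Big(\frac{w+w'}2\Big).$$
This vector is $2\pi$-periodic in each variable, and $m\langle n(w)-n(w'),V\rangle=1$. Hence
$$\operatorname{div}_x a_\Gamma[V]=a_\Gamma$$
whenever $\psi\neq\psi'$. If $\psi=\psi'$, then either $\Gamma$ is a closed regular geodesic, or $x$ lies on a saddle connection joining the last vertex to the first. Let $\Sigma$ be the union of the saddle connections of length at most $R$. For $x\notin\Sigma$ define
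$$Y(x)=\sum_\Gamma\kappa(|\Gamma|)\chi(\Gamma)a_\Gamma[V],$$
the sum being over the non-constant loops at $x$ other than closed regular geodesics. By Lemma \ref{group}, $Y$ is locally Lipschitz outside $\Sigma$.

\medskip\noindent{\it Step 2. Bounds.}
Regard $x$ as an additional vertex, with turning $\psi-\psi'$ and kernel $s(w-w')$. We claim that the contours can be shifted so that (\ref{kb}) holds at all $k+1$ vertices. The required differences of shifts must add up to zero. If some turning stays away from $2\pi\Z$, that vertex can absorb the sum of the others. Otherwise the small deviations of the turnings from $2\pi\Z$ add up to the holonomy angle of $\Gamma$. Only finitely many such angles occur, so this sum is zero. The deviation at $x$ is not zero, so both signs occur, and again the shifts can be chosen.

On these contours $V\lesssim e^{\min(|\theta_0|,|\theta_k|)}$. Let $r$ be the distance from $x$ to the conical points. For loops of length bounded below we obtain
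$$a_\Gamma[V]\lesssim(1+|\log r|)\,e^{-m|\Gamma|}.$$
Indeed, if the first or last segment is not short, then $\theta_0$ or $\theta_k$ is localized. If both are short, there is a saddle connection between them, and integration in the interior variables leaves the factor $e^{-(|\theta_0|+|\theta_k|)/2}$. Thus these loops give no flux through small circles around the conical points, and the terms of $\operatorname{div}Y$ containing $\kappa'$ have integral $\lesssim e^{-m(R-1)}$.

The only short loops go from $x$ to a nearby conical point and straight back. Their amplitudes are those of the model cone, and $a_\Gamma=O(1+|\log mr|)$ is integrable. So the flux has a limit as the circle shrinks. By scaling, it contributes $c_0/m^2$ at each conical point, with $c_0$ universal.

By the divergence theorem, it remains to compute
\begin{equation}\label{jumps}
-\int_\Sigma\langle Y_{\rm left}-Y_{\rm right},\nu\rangle,
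\end{equation}
where $\nu$ is the unit normal pointing to the left.

\medskip\noindent{\it Step 3. Jumps.}
Let $x_0$ be a generic point of $\Sigma$. By Lemma \ref{group}, a jump can only come from a loop $\Gamma$ at $x_0$ with $k\geq1$ and $\psi=\psi'$. Such a loop is a closed chain $\gamma$ with a marked link through $x_0$. Orient the link as $\gamma$ does. The normal component of $n^\perp((w+w')/2)$ is $\cosh((\theta_0+\theta_k)/2)$. Put $t=\theta_0-\theta_k$.

Let $x$ tend to $x_0$ from the left, along the normal. Then $\psi<\psi'$, so the kernel at $x$ tends to $s_-(t)$. The loops close to $\Gamma$ omit some left-straight vertices at the beginning and some at the end. In the limit, an omitted vertex carries $\delta$. The first and the last remaining vertex carry $s_+$ if they are left-straight, and every other vertex keeps its kernel. By Step 2 each limit is an integral over shifted contours. It can therefore be computed by pairing this product of distributions in $t_1,\dots,t_k$ with the smooth kernel $s(-\epsilon+it)$ and letting $\epsilon\downarrow0$.

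By (\ref{jump}), the products of distributions add up to $\prod\sigma_j(t_j)$. The only exception is when all vertices are left-straight. Then the loop omitting all of them is a closed regular geodesic, which is absent from $Y$, and the sum is
\begin{equation}\label{missing}
\prod_js_-(t_j)-\prod_j\delta(t_j).
\end{equation}
The limit from the right is symmetric, with the kernel $s_+(t)$ at $x$.

If $\gamma$ is not a boundary chain, the two limits differ only in the kernel at $x$, and $s_-(t)-s_+(t)=\delta(t)$. Integrating along the marked link, say the $j$-th, we find that its contribution to (\ref{jumps}) is $\kappa(L_\gamma)\chi(A_\gamma)/2m$ times the integral (\ref{F}) with $\ell_j\cosh\theta_j$ inserted. Summing these insertions over $j$ gives $-F_\gamma'$, and counts each marked chain $n_\gamma$ times. This is the term stated in the Proposition.

\medskip\noindent{\it Step 4. Boundary chains.}
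Suppose all vertices are left-straight. The limit from the right involves $\prod s_-(t_j)$ and the limit from the left involves (\ref{missing}). Expand both by (\ref{peel}). The terms of the sum over $i$ are the same on the two sides and are treated as in Step 3. They give $-F_\gamma'$.

In the last term of (\ref{peel}) only one vertex survives, and its argument is $-t$. On the left its kernel is $s_--\delta=s_+$, and on the right it is $s_-$. The jump is therefore the pairing of
$$s_+(-t)s_-(t)-s_-(-t)s_+(t)=s_+(t)^2-s_-(t)^2$$
with a function of $t$ which is even, by the symmetry $\theta\mapsto-\theta$. Since $s(w)^2-(2\pi w)^{-2}$ is regular at $0$, this distribution is a multiple of $\delta'(t)$. The pairing vanishes, and the proof is complete. \qed

\section{Chain integrals and reduction modulo $p$}

\subsection{Two spaces of functions}

This section does not refer to a surface. Take $k\geq1$, lengths $\ell_1,\dots,\ell_k>0$ and numbers $a_1,\dots,a_k\in U(1)$. Put $L=\sum\ell_j$ and $A=\prod a_j$, and exclude the case $k=1$, $A=1$. With $z_0=z_k$, let
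$$W(z)=\frac12\sum_{j=1}^k\ell_j(z_j+z_j^{-1}),\qquad Q(z)=\prod_{j=1}^k\Big(1-a_j\frac{z_{j-1}}{z_j}\Big)^{-1}.$$
For small distinct real numbers $\eta_1,\dots,\eta_k$, the {\it chain integral} with $k$ links, length $L$ and holonomy $A$ is
$$I^\eta(m)=\int_{z_j\in e^{i\eta_j}\R_+}e^{-mW(z)}Q(z)\,\frac{dz_1}{z_1}\cdots\frac{dz_k}{z_k}.$$
It depends only on the ordering of the $\eta_j$.

Let $\Tcal_L$ be the complex span of $mK_1(mL)$ and of all chain integrals of length $L$ with $A=1$. Let $\Ncal_L$ be the span of all chain integrals of length $L$ with $A\neq1$. We count $mK_1(mL)$ as having one link. The one-link elements of $\Ncal_L$ are the multiples of $K_0(mL)$.

The identity
$$s(\tau+it)=\frac i{2\pi}\,\frac{e^{i\tau/2}e^{-t/2}}{1-e^{i\tau}e^{-t}}$$
and the substitution $z_j=e^{\theta_j}$ show that (\ref{F}) is a constant multiple of a chain integral with $a_j=e^{i\tau_j}$; the factors $e^{-t_j/2}$ cancel around the chain. For a boundary chain, each term of $F_\gamma$ is a multiple of a chain integral with at least two links and all $a_j=1$. Thus
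\begin{equation}\label{where}
F_\gamma\in\Tcal_{L_\gamma}\ \text{ if }A_\gamma=1,\qquad F_\gamma\in\Ncal_{L_\gamma}\ \text{ if }A_\gamma\neq1.
\end{equation}

\begin{theorem}\label{sep}
For every $L>0$ one has $\Tcal_L\cap\Ncal_L=\{0\}$.
\end{theorem}

The proof uses four lemmas. The first lets us replace $I^\eta$ by its average $\bar I$ over the $k!$ orderings.

\begin{lemma}\label{order}
The difference $I^\eta-\bar I$ is a linear combination of chain integrals with fewer links and with the same $L$ and $A$.
\end{lemma}

\begin{proof}
Exchange two numbers $\eta_i$ that are adjacent in the ordering. A pole is crossed only if they are $\eta_{j-1}$ and $\eta_j$ with $a_j=1$. If the pole is simple, the residue is a multiple of the chain integral in which these two links are merged. The pole is double only when $k=2$ and $a_1=a_2=1$. Then $Q=-1/(4\sinh^2(t/2))$ with $e^t=z_1/z_2$, and the residue is a multiple of $m\int\sinh\theta\,e^{-mL\cosh\theta}d\theta=0$.
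\end{proof}

\subsection{Analytic continuation}

Let $C$ be a curve from $0$ to $\infty$ along which $|z|$ is strictly increasing, and put $z_j$ on $e^{i\eta_j}C$. Then no pole of $Q$ is met. Indeed, $a_jz_{j-1}=z_j$ forces the two moduli to be equal, and hence $a_je^{i(\eta_{j-1}-\eta_j)}=1$, which is false. Consequently $I^\eta$ continues to the Riemann surface of $\log m$. For $\arg m=\alpha$ one may use any such curve with $\arg z\to\alpha$ at $0$ and $\arg z\to-\alpha$ at $\infty$. The ends may be moved within the sectors where $e^{-mW}$ decays.

\begin{lemma}\label{PL}
Let $f\in\Tcal_L+\Ncal_L$. Then $e^{mL}f(m)$ is polynomially bounded for $|m|\geq1$, $|\arg m|\leq\pi$. If it decays exponentially on the ray $\arg m=0$ or on the ray $\arg m=\pi$, then $f=0$.
\end{lemma}

\begin{proof}
The bound is classical for $mK_1(mL)$. For a chain integral write $z=e^\theta$ and use the curve $2\sinh(\theta/2)=e^{-i\alpha/3}v$, $v\in\R$. On it $|\arg(d\theta/dv)|\leq\pi/3$ and
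$$\operatorname{Re}\big(m(\cosh\theta-1)\big)\geq|m|v^2/4.$$
Take the $\eta_j$ to be distinct multiples of $1/|m|$. These shifts change $m\cosh\theta$ by $O(1+v^2)$. The poles of $Q$ have $\theta_{j-1}-\theta_j$ purely imaginary, so they stay at distance at least $c/|m|$, and $Q=O(|m|^k)$. This proves the bound. The second statement is the Phragm\'en--Lindel\"of principle in the upper half-plane: a polynomially bounded function that decays exponentially along a boundary ray is zero.
\end{proof}

Let $k\geq2$. For each ordering $o$ of the moduli $|z_1|,\dots,|z_k|$, denote by $\CT_o$ the constant term of the Laurent expansion in the corresponding region. Define the entire function
\begin{equation}\label{g}
J(m)=\sum_o\CT_o(e^{-mW}Q)=\sum_{n\geq0}\frac{(-m)^n}{n!}\,b_n,\qquad b_n=\sum_o\CT_o(W^nQ).
\end{equation}
Let $M$ be the monodromy operator, $Mf(m)=f(e^{2\pi i}m)$.

\begin{lemma}\label{mono}
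For a chain integral with $k\geq2$ links:
\begin{itemize}
\item[(a)] $(M-1)^kI^\eta=(-4\pi i)^kJ$, and $(M-1)^k$ annihilates all generators of $\Tcal_L$ and $\Ncal_L$ with fewer than $k$ links;
\item[(b)] for some $\epsilon>0$, as $\rho\to+\infty$,
$$\bar I(e^{i\pi}\rho)=\frac{(-2\pi i)^k}{k!}J(-\rho)+O(e^{\rho(L-\epsilon)}).$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $m>0$, the value $M^nI^\eta(m)$ is given by any curve $C$ as above that begins and ends along $\R_+$ and makes $2n$ clockwise turns. Choose $k$ disjoint annuli centred at $0$. For $e\in\{0,1\}^k$ let $C_e$ follow $\R_+$, except that it makes two clockwise turns inside the $i$-th annulus when $e_i=1$. Then $(M-1)^kI^\eta$ is the sum of the integrals over $C_e$ with signs $(-1)^{k-\sum e_i}$.

Split each integral according to the annulus, or the gap between annuli, that contains each variable. The terms in which some annulus contains no variable cancel in the alternating sum. With fewer than $k$ variables nothing is left. With $k$ variables, each annulus contains exactly one of them, and this variable is integrated over the spiral minus the straight segment. That cycle is homologous to $-2$ times a circle, so we obtain $(-4\pi i)^kJ$. Finally, $(M-1)^2$ annihilates $mK_1(mL)$, which is an entire function plus an entire multiple of $\log m$.

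(b) For $m=e^{i\pi}\rho$ use the curve $\theta=(\beta-i\pi)v$, $|v|\leq1$, continued by two horizontal half-lines. Fix $c>0$ so small that the only poles of $Q$ with all $|\operatorname{Im}\theta_j|\leq c$ are the hyperplanes $\theta_{j-1}=\theta_j$ with $a_j=1$. Then fix $\beta>0$ and the $\eta_j$ much smaller than $c$. Wherever some $|\operatorname{Im}\theta_j|\geq c$ we have $\operatorname{Re}W\leq L-\epsilon$, so this part contributes $O(e^{\rho(L-\epsilon)})$.

The remaining contours are parallel segments that cross the real axis at the points $\beta\eta_j/\pi$. Rotate them simultaneously about these points until they are vertical. No pole is met, and by Stokes' formula the change comes from the set where some $|\operatorname{Im}\theta_j|=c$. The vertical segments are clockwise arcs of the circles $|z_j|=e^{\beta\eta_j/\pi}$. Completing them to full circles again costs $O(e^{\rho(L-\epsilon)})$. So $I^\eta(e^{i\pi}\rho)=(-2\pi i)^k\CT_o(e^{\rho W}Q)+O(e^{\rho(L-\epsilon)})$, where $o$ is the ordering of the $\eta_j$. Now average over the orderings.
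\end{proof}

\subsection{A congruence}

\begin{lemma}\label{modp}
Consider finitely many chain integrals, indexed by $\gamma$, each with at least two links. Let $A_\gamma$ be their holonomies and $J_\gamma$ the functions (\ref{g}). If $\sum c_\gamma J_\gamma=0$ with complex $c_\gamma$, then
$$\sum_{A_\gamma=1}c_\gamma J_\gamma=\sum_{A_\gamma\neq1}c_\gamma J_\gamma=0.$$
\end{lemma}

\begin{proof}
In the region $o$ we have
$$Q=\pm\sum_{\nu_1,\dots,\nu_k}\ \prod_{j=1}^k\Big(a_j\frac{z_{j-1}}{z_j}\Big)^{\nu_j},$$
where $\nu_j\geq0$ if $|z_{j-1}|<|z_j|$ and $\nu_j<0$ otherwise. The exponent of $z_j$ is $\nu_{j+1}-\nu_j$. Both types of inequality occur around the cycle, so each monomial appears finitely many times. Hence $b_n$ is a polynomial in the $\ell_j/2$ and the $a_j^{\pm1}$ with integer coefficients.

Let $\mathcal R\subset\mathbb C$ be the ring generated by these numbers for all $\gamma$, by the $c_\gamma$, and by the $(A_\gamma-1)^{-1}$ with $A_\gamma\neq1$. It is a finitely generated domain. By the Nullstellensatz over $\Z$, its residue fields at maximal ideals are finite, and the intersection of its maximal ideals is zero.

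Reduce modulo a maximal ideal, with residue field $\mathbb F_q$. There $W(z)^{qn}=W(z_1^q,\dots,z_k^q)^n$. So only the terms of $Q$ in which all $\nu_j$ are congruent modulo $q$ contribute to $b_{qn}$. Write $\nu_j=\nu+q\nu_j'$ with $0\leq\nu<q$. Then $\nu_j'\geq0$ if and only if $\nu_j\geq0$. Since $a_j^q=a_j$, we have $\prod a_j^{\nu_j}=A^\nu\prod a_j^{\nu_j'}$. Therefore, in $\mathbb F_q$,
\begin{equation}\label{cong}
b_{qn}=(1+A+\dots+A^{q-1})\,b_n .
\end{equation}
If $A=1$, the factor is $q=0$. If $A\neq1$, then $A-1$ is invertible and the factor is $(A^q-1)/(A-1)=1$.

The relation $\sum c_\gamma b_{qn}(\gamma)=0$ thus shows that $\sum_{A_\gamma\neq1}c_\gamma b_n(\gamma)$ lies in the chosen maximal ideal. This holds for every maximal ideal, so the sum is zero for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Suppose $u+v=0$, where $u\in\Tcal_L$ and $v\in\Ncal_L$ are combinations of generators with at most $k$ links. We show by induction on $k$ that $u=v=0$. For $k=1$ this is the linear independence of $mK_1(mL)$ and $K_0(mL)$.

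Let $k\geq2$. By Lemma \ref{order},
$$u=\sum_{A_\gamma=1}c_\gamma\bar I_\gamma+u',\qquad v=\sum_{A_\gamma\neq1}c_\gamma\bar I_\gamma+v',$$
where each $\bar I_\gamma$ has $k$ links, while $u'\in\Tcal_L$ and $v'\in\Ncal_L$ involve fewer. Apply $(M-1)^k$ to $u+v=0$. Lemma \ref{mono}(a) gives $\sum c_\gamma J_\gamma=0$, and Lemma \ref{modp} splits this into two relations. By Lemma \ref{mono}(b), each of the two displayed sums, multiplied by $e^{mL}$, decays exponentially on the ray $\arg m=\pi$. By Lemma \ref{PL} both sums vanish. So $u=u'$ and $v=v'$, and the induction hypothesis applies.
\end{proof}

\section{Isospectral Troyanov surfaces}

\subsection{The density of states of the holonomy cover}

For a Troyanov surface $X$ and $L>0$ put
$$u_L=\sum_{L_Z=L}\frac{\Area(Z)}{\pi L}\,mK_1(mL)+\sum_{L_\gamma=L,\ A_\gamma=1}\frac{F_\gamma}{n_\gamma},\qquad
v_L=\sum_{L_\gamma=L,\ A_\gamma\neq1}\frac{F_\gamma}{n_\gamma}.$$
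By (\ref{where}), $u_L\in\Tcal_L$ and $v_L\in\Ncal_L$. They vanish outside a discrete set of $L$. Let $\overline T=\int T_\chi\,d\chi$. We have $\frac d{dm}(mK_1(mL))=-mLK_0(mL)$, and $\int\chi(A)\,d\chi=0$ for $A\neq1$. So Proposition \ref{trace} gives, for every $R$,
\begin{align}
T_1(m)&=\frac{(2g-2)c_0}{m^2}-\frac1{2m}\frac d{dm}\sum_{L\leq R}(u_L+v_L)+O(e^{-mR}),\label{T1}\\
\overline T(m)&=\frac{(2g-2)c_0}{m^2}-\frac1{2m}\frac d{dm}\sum_{L\leq R}u_L+O(e^{-mR}).\label{Tbar}
\end{align}

Now let $X$ and $X'$ be isospectral. Their areas agree by Weyl's law. Since $T_1\to0$ at infinity, (\ref{Tprime}) shows that they have the same function $T_1$. Hence the terms in $m^{-2}$ in (\ref{T1}) agree. Put
$$d_L=(u_L+v_L)(X)-(u_L+v_L)(X').$$
Integrating (\ref{T1}) from $m$ to infinity gives $\sum_{L\leq R}d_L=O(me^{-mR})$ for every $R$. If some $d_L$ were non-zero, then for the smallest such $L$ the function $e^{mL}d_L$ would decay exponentially on the positive axis. This contradicts Lemma \ref{PL}. So all $d_L$ vanish, and Theorem \ref{sep} yields
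$$u_L(X)=u_L(X')\quad\text{for all }L.$$

By (\ref{Tbar}), the difference $h=\overline T_X-\overline T_{X'}$ decays faster than every exponential as $m\to+\infty$. By (\ref{Tprime}),
$$h'(m)=-2m\int(\lambda+m^2)^{-2}\,d(\mu_X-\mu_{X'})(\lambda).$$
For $\operatorname{Re}m\geq1$ and $\lambda\geq0$ we have $|\lambda+m^2|\geq(\lambda+1)/(3|m|^2)$. So by (\ref{ell}), $h$ is holomorphic and polynomially bounded in this half-plane. The Phragm\'en--Lindel\"of principle forces $h=0$. Uniqueness for the Stieltjes transform gives $\mu_X=\mu_{X'}$.

\subsection{The holonomy group}

The operator $\Delta_\chi$ has a kernel only if its line bundle has a parallel section, that is, only for $\chi=1$. If $H(X)$ is finite of order $d$, then $d\,\mu_X$ is the eigenvalue counting measure of $\widehat X$, and $\mu_X(\{0\})=1/d$. If $H(X)$ is infinite, then $\mu_X(\{0\})=0$. A finite subgroup of $U(1)$ is determined by its order, so this proves (ii) and (iii).

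Let $r$ be the rank of $H(X)$. The characters near $1$ are given by $\chi(\hol(c))=\exp(i\oint_c\alpha)$, where $\alpha$ runs over a neighbourhood of $0$ in an $r$-dimensional space of real harmonic one-forms. The operator $\Delta_\chi$ is then unitarily equivalent to the operator of the quadratic form $\int_X|df+i\alpha f|^2$. Since $\alpha$ is orthogonal to exact forms, second order perturbation theory gives, as in \cite{KS},
$$\lambda_0(\chi)=\frac{\|\alpha\|^2}{\Area(X)}+O(\|\alpha\|^3)$$
for the lowest eigenvalue. By continuity and compactness, the other eigenvalues are bounded away from $0$, and so is $\lambda_0(\chi)$ outside a neighbourhood of $\chi=1$. Hence $\mu_X([0,\lambda])$ is comparable to $\lambda^{r/2}$ as $\lambda\downarrow0$. This proves (i) and completes the proof of Theorem \ref{main}. \qed

\begin{Remark}\label{octa}\rm
With other conical angles, the orbits with non-trivial holonomy can cancel completely. Let $O$ be the surface of the regular octahedron, which has six conical points of angle $4\pi/3$. Its holonomy cover is a translation surface of genus $4$ with six points of angle $4\pi$. Functions on the cover split into three eigenspaces $E_0,E_1,E_2$ of the deck group, where $E_0$ consists of the functions on $O$. We number them so that the derivative $D_z$ in the flat coordinate maps $E_0$ to $E_1$.

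By \cite{H2,HK}, $\Delta_F=4D_z^*D_z$ and $\Delta_{\hol}=4D_zD_z^*$ on the cover. In the local parameter $\xi=\sqrt z$, these extensions are specified by conditions on the coefficients of $\log|\xi|$, $1$, $\xi^{\pm1}$ and $\bar\xi^{\pm1}$. Only $\xi$ and $\bar\xi^{-1}$ occur in $E_1$, and both extensions allow the first and exclude the second. So they coincide on $E_1$, and $\Delta_F$ has the same non-zero spectrum on $E_0$ and $E_1$. The space $E_2$ is conjugate to $E_1$. Thus the non-zero spectrum of the translation surface consists of three copies of that of $O$.
\end{Remark}

\begin{Remark}\rm
Theorem \ref{main} compares two surfaces whose conical angles are all $4\pi$. This assumption makes the integrands in Section 4 rational functions of the $z_j$. We do not know whether the theorem holds for arbitrary angles in $2\pi\Z$, or whether the spectrum determines an infinite holonomy group beyond its rank.
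\end{Remark}

\end{document}
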